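\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\mathrm k}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ds}{\mathrm D^{\varsigma}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Uniqueness of archimedean Klyachko models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Klyachko models of $\GL_n$ interpolate between the Whittaker model and the symplectic model. Over $\R$ and $\C$ they are known to be disjoint, and every irreducible unitary representation has one, but uniqueness was known only in the two extreme cases. We prove uniqueness for all Klyachko models and all irreducible Casselman--Wallach representations. We deduce it, by the vector-valued Gelfand--Kazhdan criterion of Chen, Sun and Weng, from a symmetry theorem for Whittaker-type periods whose coefficient is an arbitrary smooth Fr\'echet representation.
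\end{abstract}

\maketitle

\section{Introduction and main results}

A basic way to study an irreducible representation is to realize it, in a unique way, inside a representation induced from a character. For general linear groups the Whittaker model does this for the generic representations. Klyachko introduced a family of models that also reaches non-generic ones.

Let $\rk$ be $\R$ or $\C$, and let $\psi$ be a nontrivial unitary character of $\rk$. Write $G_n:=\GL_n(\rk)$ for $n\geq 0$. Let $N_n\subset G_n$ be the group of upper triangular unipotent matrices, with the character
\[
\psi_n(u):=\psi(u_{12}+u_{23}+\dots+u_{n-1,n}).
\]
For $r,m\geq 0$, put
\begin{equation}\label{defq}
Q_{r,m}:=\left\{ q=\begin{pmatrix} u&x\\ 0&h\end{pmatrix} \ :\ u\in N_r,\ x\in \rk^{r\times m},\ h\in G_m\right\}\subset G_{r+m}.
\end{equation}
The character $q\mapsto\psi_r(u)$ of this group is again denoted by $\psi_r$. The \emph{Klyachko subgroup} $H_{r,l}\subset Q_{r,2l}$ is defined by the condition $h\in \Sp_{2l}(\rk)$. An irreducible Casselman--Wallach representation $\pi$ of $G_{r+2l}$ has a \emph{Klyachko model} of type $(r,l)$ if the space $\Hom_{H_{r,l}}(\pi,\psi_r)$ of continuous equivariant functionals is nonzero.

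Over a finite field, every irreducible representation has exactly one Klyachko model, with multiplicity one (see \cite{Kl, IS}). Heumos and Rallis \cite{HR} began the study of the corresponding problems over local fields. Over $p$-adic fields, Offen and Sayag proved uniqueness and disjointness of the models \cite{OS1}, and existence for unitary representations \cite{OS2}. Over $\R$ and $\C$, disjointness is due to Aizenbud, Offen and Sayag \cite{AOS}, and existence for unitary representations to Gourevitch, Offen, Sahi and Sayag \cite{GOSS}. To our knowledge, archimedean uniqueness has been proved only for $l=0$, by Shalika \cite{Sh}, and for $r=0$, by Sayag \cite{Sa} and Aizenbud and Sayag \cite{AS}. The recent multiplicity-one theorems in \cite{Ge, LX} concern symmetric subgroups and do not cover the mixed case $r,l>0$. In this note we settle that case.

The difficulty is that an equivariant generalized function may have derivatives transversal to its support, so the geometry of double cosets used in \cite{OS1} is not enough. For Whittaker models, Shalika uses the Casimir operator to exclude generalized functions supported on the smaller Bruhat cells. In the mixed case they cannot be excluded. For example, when $r=1$ and $l>0$, the Dirac function $\delta(g_{11})$ is equivariant and has an infinitesimal character.

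To deduce multiplicity one we use the vector-valued Gelfand--Kazhdan criterion of Chen, Sun and Weng \cite{CSW}, which extends the criterion of \cite{GK, SZ} to infinite-dimensional coefficients. We replace $H_{r,l}$ by the larger group $Q_{r,2l}$ and move the symplectic group into the coefficient. The transversal derivatives can then be treated for an arbitrary coefficient.

We need some more notation. Let $\omega$ be a smooth Fr\'echet representation of $G_m$. Extend it to a representation $\omega_r$ of $Q_{r,m}$ by $q.\xi:=\psi_r(u)\,h.\xi$, in the notation of \eqref{defq}. For a Casselman--Wallach representation $\pi$ of $G_{r+m}$, denote by $\mathrm B_{Q_{r,m}}(\pi\times\omega_r,\C)$ the space of $Q_{r,m}$-invariant continuous bilinear forms on $\pi\times\omega_r$.

For a Nash manifold $X$, let $\Ds(X)$ be the Fr\'echet space of Schwartz densities on $X$. Its continuous functionals are the \emph{tempered generalized functions}. We write a continuous trilinear form on $\Ds(G_{r+m})\times\omega\times\omega$ as a family $f(g;\xi,\xi')$ of tempered generalized functions of $g$, with $\xi,\xi'\in\omega$. We call it \emph{equivariant} if
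\begin{equation}\label{equi}
f(q^tgq';\xi,\xi')=f(g;q.\xi,q'.\xi')\qquad\text{for all }q,q'\in Q_{r,m},
\end{equation}
and \emph{symmetric} if
\begin{equation}\label{symm}
f(g^t;\xi',\xi)=f(g;\xi,\xi').
\end{equation}
Here $g^t$ is the transpose of $g$.

For $0\leq s\leq m$, embed $G_{m-s}$ in the upper left corner of $G_m$, and put
\begin{equation}\label{defv}
V_s:=\left\{v=\begin{pmatrix}1_{m-s}&y\\0&u\end{pmatrix}\ :\ y\in\rk^{(m-s)\times s},\ u\in N_s\right\},\qquad \psi_s(v):=\psi_s(u).
\end{equation}
A continuous bilinear form $b$ on $\omega\times\omega$ is called \emph{$s$-contravariant} if
\begin{equation}\label{contra}
b(v.\xi,\xi')=b(\xi,v.\xi')=\psi_s(v)\,b(\xi,\xi')\quad\text{and}\quad b(h.\xi,\xi')=b(\xi,h^t.\xi')
\end{equation}
for all $v\in V_s$ and $h\in G_{m-s}$. These are the contravariant forms on the $s$-th Bernstein--Zelevinsky derivative of $\omega$.

\begin{thm}\label{thm1}
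Let $\omega$ be a smooth Fr\'echet representation of $G_m$. Suppose that for every $0\leq s\leq m$, all $s$-contravariant forms on $\omega\times\omega$ are symmetric. Then the following hold for every $r\geq 0$.
\begin{itemize}
\item[(a)] Every equivariant continuous trilinear form on $\Ds(G_{r+m})\times\omega\times\omega$ is symmetric.
\item[(b)] For every irreducible Casselman--Wallach representation $\pi$ of $G_{r+m}$,
\[
\dim \mathrm B_{Q_{r,m}}(\pi\times\omega_r,\C)\leq 1.
\]
\end{itemize}
\end{thm}

We apply this theorem to the Schwartz densities on the space of invertible alternating matrices of size $2l$. For $s>0$, its hypothesis then follows from its own conclusion (a) for a smaller $l$. This gives our main result.

\begin{thm}\label{thm2}
Let $r,l\geq 0$. For every irreducible Casselman--Wallach representation $\pi$ of $\GL_{r+2l}(\rk)$,
\[
\dim\Hom_{H_{r,l}}(\pi,\psi_r)\leq 1.
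\]
\end{thm}

By \cite{AOS}, an irreducible Casselman--Wallach representation has a Klyachko model of at most one type. By \cite{GOSS}, it has one if it is unitarizable. Hence Theorem \ref{thm2} completes the archimedean analogue of Klyachko's theorem.

\begin{cor}
For every irreducible Casselman--Wallach representation $\pi$ of $\GL_n(\rk)$,
\[
\sum_{r+2l=n}\dim\Hom_{H_{r,l}}(\pi,\psi_r)\leq 1,
\]
with equality if $\pi$ is unitarizable.
\end{cor}

The proof also gives the following statement, in which no infinitesimal character is assumed.

\begin{prp}\label{prp1}
Let $f$ be a tempered generalized function on $G_{r+2l}$ such that
\[
f(q^tgq')=\psi_r(q)\psi_r(q')f(g)\qquad\text{for all }q,q'\in H_{r,l}.
\]
Then $f(g^t)=f(g)$.
\end{prp}

\begin{rem}
We use the known case $r=0$ of Proposition \ref{prp1} (see Theorem \ref{thmas}), but not Shalika's theorem. Splitting off an invertible principal minor, as in Lemma \ref{lemopen}, is a device from the theory of Kloosterman integrals \cite{Ja, AG3}. Inductions on the size of the Klyachko model go back to the study of double cosets in \cite{Kl, OS1}. The new ingredients are Lemmas \ref{lemhankel} and \ref{lemalt}, which are identities for generalized functions and not only for their supports. The first lowers the transversal order of a generalized function while preserving both its equivariance and its sign under transposition. The second shows that certain transversal derivatives do not occur.
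\end{rem}

\section{Proof of Theorem \ref{thm1}}

We first state the case of the criterion that we need.

\begin{thm}[{\cite[Theorem 1.3]{CSW}}]\label{thmcsw}
Let $Q$ be a closed subgroup of $G_n$, and let $\varpi$ be a Fr\'echet representation of $Q$. Suppose that every continuous trilinear form on $\Ds(G_n)\times\varpi\times\varpi$ that satisfies \eqref{equi} for all $q,q'\in Q$ also satisfies \eqref{symm}. Then $\dim\mathrm B_Q(\pi\times\varpi,\C)\leq 1$ for every irreducible Casselman--Wallach representation $\pi$ of $G_n$.
\end{thm}

In the notation of \cite{CSW}, we have taken $(H_2,\omega_2)=(Q,\varpi)$ and $H_1=Q^t$. The representation $\omega_1$ has the same space as $\varpi$, with $q^{-t}$ acting as $q$ does on $\varpi$. The map $\sigma$ is the transpose, and $\sigma_1,\sigma_2,\varphi$ are identity maps. The Chevalley automorphism is the inverse transpose, which takes every irreducible Casselman--Wallach representation to its contragredient (see \cite{AGS}). Recall also that separately continuous multilinear forms on Fr\'echet spaces are continuous.

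Thus part (b) of Theorem \ref{thm1} follows from part (a). For part (a) we use three standard facts.

\begin{lem}\label{lemstd}
\begin{itemize}
\item[(a)] A generalized function of order at most $d$ is annihilated by every product of $d+1$ smooth functions that vanish on its support.

\item[(b)] Let $M$ be an open semialgebraic subset of a finite-dimensional real vector space $E$, and let $E_0\subset E$ be a subspace. Let $\delta$ be the pull-back to $E$ of a Dirac function on $E/E_0$. Suppose that a generalized function $f$ on $M$ is annihilated by all real linear forms that vanish on $E_0$. Then $f=\delta\cdot f_0$ for a unique generalized function $f_0$ on $M\cap E_0$. The map $f\mapsto f_0$ does not increase the order, and it preserves temperedness. It commutes with every linear automorphism of $E$ that preserves $M$ and $E_0$ and has determinant $\pm1$ on $E/E_0$.

\item[(c)] Let $W$ be a smooth Fr\'echet representation of a Lie group $R$. Let $F(\rho;e)$ be a generalized function of $\rho\in R$ that depends linearly and continuously on $e\in W$. If $F(\rho\rho';e)=F(\rho;\rho'.e)$ for all $\rho'\in R$, then $F(\rho;e)=b(\rho.e)$ for a continuous linear functional $b$ on $W$.
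\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from \cite[Theorem 2.3.3]{Ho}.

For (b), write $E=E_1\oplus E_0$, and use Lebesgue measures to identify densities with functions. By Hadamard's lemma, $f$ vanishes on every test function that is zero on $M\cap E_0$. This gives $f_0$, with
\[
\langle f_0,\phi\rangle=\langle f,\ \chi(e_1/\epsilon(e_0))\,\phi(e_0)\rangle .
\]
Here $\chi$ is a test function on the open unit ball of $E_1$ with $\chi(0)=1$, and $\epsilon$ is a positive Nash function on $M\cap E_0$ such that $|e_1|<\epsilon(e_0)$ implies $e_1+e_0\in M$. The assertions on order and temperedness follow from this formula. The last assertion holds because such an automorphism fixes $\delta$.

Part (c) is Frobenius reciprocity. By the kernel theorem, $F$ and a right Haar measure define the continuous functional
\[
\phi\mapsto\int_R F(\rho;\rho^{-1}.\phi(\rho))\,\mathrm d\rho
\]
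on $\mathrm C_c^\infty(R;W)$. It is invariant under right translations, so it has the form $\phi\mapsto b(\int_R\phi(\rho)\,\mathrm d\rho)$.
\end{proof}

Fix $m$ and $\omega$ as in Theorem \ref{thm1}, and write $n:=r+m$. Let $\mathrm D_c^\infty(G_n)$ be the space of compactly supported smooth densities on $G_n$. Denote by $\cA_r$ the space of separately continuous trilinear forms $f$ on $\mathrm D_c^\infty(G_n)\times\omega\times\omega$ such that
\begin{itemize}
\item $f$ satisfies \eqref{equi};
\item $f(g^t;\xi',\xi)=-f(g;\xi,\xi')$; and
\item the order of $f(\,\cdot\,;\xi,\xi')$ is bounded independently of $\xi$ and $\xi'$.
\end{itemize}
If $f$ is as in Theorem \ref{thm1}(a), then $f(g;\xi,\xi')-f(g^t;\xi',\xi)$ defines an element of $\cA_r$. Indeed, a continuous seminorm on $\Ds(G_n)$ is dominated by one that involves only finitely many derivatives. Since $\mathrm D_c^\infty(G_n)$ is dense in $\Ds(G_n)$, it suffices to prove that
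\begin{equation}\label{goal}
\cA_r=0\qquad\text{for all }r\geq 0.
\end{equation}

We say that a smooth $\rk$-valued function $p$ \emph{kills} $f$ if $pf=\bar pf=0$. The matrix entries of $g$ are denoted by $g_{ij}$, and the matrix units by $E_{ij}$. Let $w_c\in G_c$ be the permutation matrix with ones on the antidiagonal. Note that
\begin{equation}\label{flip}
w_cu^tw_c\in N_c\quad\text{and}\quad\psi_c(w_cu^tw_c)=\psi_c(u)\qquad\text{for all }u\in N_c.
\end{equation}

\begin{lem}\label{lemhankel}
Let $f\in\cA_r$ and $1\leq i,j\leq r$. Suppose that $g_{ab}$ kills $f$ for all $a\leq i$ and $b\leq j$. Then
\[
\varepsilon_j\,g_{i,j+1}-\varepsilon_i\,g_{i+1,j}\quad\text{kills }f.
\]
Here $\varepsilon_a:=1$ for $a<r$ and $\varepsilon_r:=0$, and a term with coefficient $\varepsilon_r$ is omitted.
\end{lem}

\begin{proof}
Put $\partial_{ab}:=\partial/\partial g_{ab}$ and $\kappa:=(\partial\psi/\partial z)(0)\neq0$, where $z$ is the coordinate on $\rk$. When $\rk=\C$ these are holomorphic derivatives. In that case the computation below is to be repeated with the conjugate entries and the antiholomorphic derivatives; the corresponding constant is also nonzero, because $\psi$ is unitary.

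The vector fields
\[
R_{jb}:=\sum_{a=1}^n g_{aj}\,\partial_{ab}\qquad\text{and}\qquad L_{ia}:=\sum_{b=1}^n g_{ib}\,\partial_{ab}
\]
are obtained by differentiating $g\mapsto g(1+zE_{jb})$ and $g\mapsto(1+zE_{ia})^tg$ at $z=0$. They satisfy
\begin{equation}\label{vf}
\sum_{b=1}^n g_{ib}R_{jb}=\sum_{a,b=1}^n g_{ib}\,g_{aj}\,\partial_{ab}=\sum_{a=1}^n g_{aj}L_{ia}.
\end{equation}
Apply the left-hand side to $f$. For $b>j$, the matrix $1+zE_{jb}$ lies in $Q_{r,m}$. So \eqref{equi} gives $R_{jb}f=\kappa f$ if $b=j+1\leq r$, and $R_{jb}f=0$ for all other $b>j$. For $b\leq j$, the hypothesis gives
\[
g_{ib}R_{jb}f=R_{jb}(g_{ib}f)-g_{ij}f=0.
\]
Hence the left-hand side of \eqref{vf} sends $f$ to $\kappa\,\varepsilon_j\,g_{i,j+1}f$. In the same way, using
\[
g_{aj}L_{ia}f=L_{ia}(g_{aj}f)-g_{ij}f=0\qquad (a\leq i),
\]
the right-hand side sends $f$ to $\kappa\,\varepsilon_i\,g_{i+1,j}f$.
\end{proof}

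Let $c\geq1$. We say that $f\in\cA_r$ has \emph{level $c$} if $g_{ij}$ kills $f$ whenever $i,j\leq r$ and $i+j\leq c$. Every element of $\cA_r$ has level $1$.

\begin{lem}\label{lemlevel}
Let $f\in\cA_r$ have level $c$.
\begin{itemize}
\item[(a)] If $c\leq r$, then $g_{ij}-g_{1c}$ kills $f$ whenever $i+j=c+1$. Moreover, $g_{1c}f$ and $\bar g_{1c}f$ belong to $\cA_r$ and have level $c$.
\item[(b)] If $c\geq r+1$, then $g_{ij}$ kills $f$ for all $i,j\leq r$.
\end{itemize}
\end{lem}

\begin{proof}
The first assertion of (a) follows from Lemma \ref{lemhankel}, applied to all $(i,j)$ with $i+j=c$. Under $g\mapsto q^tgq'$, the upper left $r\times r$ block $A$ of $g$ becomes $u^tAu'$, where $u,u'\in N_r$ are the upper left blocks of $q,q'$. So $g_{1c}$ changes by a linear combination of the entries $g_{1b}$ with $b<c$, and these kill $f$. Therefore $g_{1c}f$ satisfies \eqref{equi}. Transposition takes $g_{1c}$ to $g_{c1}$, and $g_{c1}f=g_{1c}f$. Hence $g_{1c}f\in\cA_r$, and it clearly has level $c$. The same argument applies to $\bar g_{1c}f$.

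For (b), it suffices to show that level $c$ implies level $c+1$ when $r+1\leq c<2r$. Lemma \ref{lemhankel} for $(i,j)=(c-r,r)$ shows that $g_{c-r+1,r}$ kills $f$. The same lemma for $i+j=c$ and $i,j<r$ shows that the differences of consecutive terms of
\[
g_{c-r+1,r},\quad g_{c-r+2,r-1},\quad\dots,\quad g_{r,c-r+1}
\]
kill $f$. Thus all these entries kill $f$.
\end{proof}

\begin{lem}\label{lemopen}
Let $1\leq c\leq r$, and assume that $\cA_{r-c}=0$. If $f\in\cA_r$ has level $c$, then $g_{1c}$ vanishes on the support of $f(\,\cdot\,;\xi,\xi')$ for all $\xi,\xi'\in\omega$.
\end{lem}

\begin{proof}
Let $x$ be the upper left $c\times c$ block of $g$. By Lemma \ref{lemlevel}(a), we have $\det x=\pm g_{1c}^{\,c}$ on the support. So it suffices to show that $f$ vanishes on the open set $O\subset G_n$ where $\det x\neq0$.

Let $U\subset Q_{r,m}$ be the unipotent radical of the block upper triangular subgroup of $G_n$ of type $(c,n-c)$. The map
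\[
U\times G_c\times G_{n-c}\times U\rightarrow O,\qquad (v,x,y,v')\mapsto v^t\diag(x,y)\,v'
\]
is a diffeomorphism. In these coordinates, \eqref{equi} gives
\[
f=\psi_r(v)\psi_r(v')\,f_1(x,y;\xi,\xi').
\]
The family $f_1$ satisfies \eqref{equi} for the subgroup $N_c\times Q_{r-c,m}$ of $Q_{r,m}$, which acts on $\omega$ by $\psi_c\otimes\omega_{r-c}$. It also satisfies
\begin{equation}\label{anti1}
f_1(x^t,y^t;\xi',\xi)=-f_1(x,y;\xi,\xi').
\end{equation}

Let $S\subset\rk^{c\times c}$ be the subspace defined by $x_{ij}=0$ for $i+j\leq c$ and $x_{ij}=x_{1c}$ for $i+j=c+1$. These linear equations kill $f_1$. The subspace $S$ is stable under transposition and under right multiplication by $N_c$, and these maps have determinant $\pm1$ on $\rk^{c\times c}/S$. Furthermore,
\[
S\cap G_c=\{a\,w_cu\ :\ a\in\rk^\times,\ u\in N_c\}\cong\rk^\times\times N_c .
\]
By Lemma \ref{lemstd}(b) and the right $N_c$-equivariance, we have $f_1=\delta\cdot f_2$ with
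\[
f_2(a\,w_cu,y;\xi,\xi')=\psi_c(u)\,f_3(a,y;\xi,\xi').
\]
Since $(a\,w_cu)^t=a\,w_c(w_cu^tw_c)$, the equalities \eqref{flip} and \eqref{anti1} imply that
\[
f_3(a,y^t;\xi',\xi)=-f_3(a,y;\xi,\xi').
\]
In the variable $y$, the family $f_3$ satisfies \eqref{equi} for $Q_{r-c,m}$. It inherits separate continuity and the bound on the order from $f$. Hence its integral against any test density in the variable $a$ belongs to $\cA_{r-c}=0$. Therefore $f_3=0$, and $f$ vanishes on $O$.
\end{proof}

The hypothesis on $\omega$ is used only in the next lemma.

\begin{lem}\label{lemclosed}
If $f\in\cA_r$ has level $r+1$, then $f=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lemlevel}(b), all entries of the upper left $r\times r$ block $A$ of $g$ kill $f$. Let $Z\subset G_n$ be defined by $A=0$. If $r>m$, then $Z$ is empty and $f=0$. So assume that $r\leq m$. The maps $A\mapsto u^tAu'$ and $A\mapsto A^t$ have determinant $\pm1$. By Lemma \ref{lemstd}(b), $f=\delta\cdot f_0$, where $f_0$ is a family of generalized functions on $Z$ satisfying \eqref{equi} and $f_0(g^t;\xi',\xi)=-f_0(g;\xi,\xi')$.

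With $q$ and $q'$ written as in \eqref{defq}, we have
\[
q^t\begin{pmatrix}0&B\\C&D\end{pmatrix}q'=\begin{pmatrix}0&u^tBh'\\ h^tCu'&\ h^tDh'+x^tBh'+h^tCx'\end{pmatrix}.
\]
On $Z$, both $B$ and $C$ have rank $r$. Using $h$ and $h'$, we may arrange that $B=C^t=(0\ \ w_r)$. Using $x$ and $x'$, we may then clear the last $r$ rows and columns of $D$. The remaining block of $D$ is invertible, and we may make it the identity by using $h'\in G_{m-r}$. Thus $Z$ is the $Q_{r,m}\times Q_{r,m}$-orbit of the symmetric matrix
\[
z_0:=\begin{pmatrix}0&0&w_r\\0&1_{m-r}&0\\w_r&0&0\end{pmatrix}.
\]
Pull $f_0$ back along the submersion $(q,q')\mapsto q^tz_0q'$, and apply Lemma \ref{lemstd}(c) to the completed projective tensor product $\omega_r\widehat\otimes\,\omega_r$. We find that $f_0$ is a family of smooth functions, given by
\[
f_0(q^tz_0q';\xi,\xi')=b(q.\xi,q'.\xi')
\]
for a continuous bilinear form $b$ on $\omega\times\omega$. Since $z_0^t=z_0$, the form $b$ is antisymmetric.

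We claim that $b$ is $r$-contravariant. Let $v\in V_r$ be as in \eqref{defv}. Then
\[
z_0\diag(1_r,v)=\begin{pmatrix}0&0&w_ru\\0&1_{m-r}&y\\w_r&0&0\end{pmatrix}=q^tz_0,\quad\text{where}\quad q:=\begin{pmatrix}w_ru^tw_r&w_ry^t&0\\0&1_{m-r}&0\\0&0&1_r\end{pmatrix}.
\]
By \eqref{flip}, this $q$ acts on $\omega_r$ by the scalar $\psi_r(u)$. Hence $b(\xi,v.\xi')=\psi_r(u)b(\xi,\xi')$, and by antisymmetry the same holds in the first variable. For $h\in G_{m-r}$, the matrix $\diag(1_r,h^t,1_r)$ commutes with $z_0$, so that $b(h.\xi,\xi')=b(\xi,h^t.\xi')$. This proves the claim.

By the hypothesis of Theorem \ref{thm1}, the form $b$ is symmetric. Therefore $b=0$, and $f=0$.
\end{proof}

We now prove \eqref{goal} by induction on $r$. Assume that $\cA_{r'}=0$ for all $0\leq r'<r$, and suppose that $\cA_r\neq0$. Then $\cA_r$ has a nonzero element of level $1$.

Let $f\in\cA_r$ be a nonzero element of level $c$, where $1\leq c\leq r$. By Lemmas \ref{lemopen} and \ref{lemstd}(a), $f$ is annihilated by all monomials in $g_{1c}$ and $\bar g_{1c}$ of sufficiently large degree. Choose a monomial $p$ in these two functions, of maximal degree subject to $pf\neq0$. By repeated use of Lemma \ref{lemlevel}(a), $pf$ is an element of $\cA_r$ of level $c$. It is killed by $g_{1c}$, so by the same lemma it has level $c+1$.

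It follows that $\cA_r$ has a nonzero element of level $r+1$, contrary to Lemma \ref{lemclosed}. This proves \eqref{goal}, and hence Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2} and Proposition \ref{prp1}}

Let $X_l$ be the set of invertible alternating matrices of size $2l$ over $\rk$; the set $X_0$ is a point. The group $G_{2l}$ acts transitively on $X_l$ by $h.\beta:=h\beta h^t$. We realize $\Sp_{2l}(\rk)$ as the stabilizer of
\[
J:=\begin{pmatrix}0&1_l\\-1_l&0\end{pmatrix},
\]
so that it is stable under transposition. Put $\Omega_l:=\Ds(X_l)$. Under push-forward of densities, this is a smooth Fr\'echet representation of $G_{2l}$.

We refer to \cite{AG1} and \cite[Appendix B]{AG2} for Schwartz spaces on Nash manifolds. We will use that pull-back along a surjective Nash submersion is injective and preserves temperedness. By the kernel theorem, a continuous bilinear form on $\Omega_l\times\Omega_l$ is a tempered generalized function $b(\beta,\beta')$ on $X_l\times X_l$. It is $s$-contravariant if and only if
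\begin{equation}\label{contra2}
b(v.\beta,v'.\beta')=\psi_s(v)\psi_s(v')\,b(\beta,\beta')\quad\text{and}\quad b(h.\beta,\beta')=b(\beta,h^t.\beta')
\end{equation}
for all $v,v'\in V_s$ and $h\in G_{2l-s}$.

At the end of this section we deduce Theorem \ref{thm2} and Proposition \ref{prp1} from the following result.

\begin{prp}\label{prpomega}
For all $l\geq0$ and $0\leq s\leq 2l$, every $s$-contravariant form on $\Omega_l\times\Omega_l$ is symmetric.
\end{prp}

The case $s=0$ rests on a known theorem, proved in \cite{Sa} for $\rk=\C$ and in \cite{AS} for $\rk=\R$.

\begin{thm}\label{thmas}
Every tempered generalized function on $G_{2l}$ that is invariant under left and right translations by $\Sp_{2l}(\rk)$ is invariant under transposition.
\end{thm}

For $s>0$ we need the analogue of Lemma \ref{lemhankel} for alternating matrices.

\begin{lem}\label{lemalt}
Let $1\leq s\leq 2l$, and let $F$ be a generalized function on $X_l$ such that $F(v.\beta)=\psi_s(v)F(\beta)$ for all $v\in V_s$. Then all entries of the lower right $s\times s$ block of $\beta$ kill $F$.
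\end{lem}

\begin{proof}
We keep the conventions on derivatives and the constant $\kappa$ from the proof of Lemma \ref{lemhankel}. Put $\partial_{ab}=-\partial_{ba}:=\partial/\partial\beta_{ab}$ for $a<b$, and $\partial_{aa}:=0$. Differentiating the action of $1+zE_{aj}$ at $z=0$ gives the vector field
\[
D_{aj}:=\sum_{b=1}^{2l}\beta_{jb}\,\partial_{ab}.
\]
The expression $\sum_a\beta_{ia}D_{aj}=\sum_{a,b}\beta_{ia}\beta_{jb}\,\partial_{ab}$ is antisymmetric in $i$ and $j$. That is,
\begin{equation}\label{vf2}
\sum_{a=1}^{2l}\beta_{ia}D_{aj}+\sum_{a=1}^{2l}\beta_{ja}D_{ai}=0.
\end{equation}

Let $I:=\{2l-s+1,\dots,2l\}$. We show by descending induction on $c$ that $\beta_{ab}$ kills $F$ whenever $a,b\in I$ and $a+b\geq c$. This is trivial for $c=4l$. Assume it for $c$, and let $i+j=c$ with $i,j,i-1,j-1\in I$.

For $a<j$, the matrix $1+zE_{aj}$ lies in $V_s$. Hence $D_{j-1,j}F=\kappa F$, and $D_{aj}F=0$ for $a<j-1$. For $a\geq j$, the function $D_{aj}\beta_{ia}$ is either $\beta_{ij}$ or $0$, so the induction hypothesis gives
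\[
\beta_{ia}D_{aj}F=D_{aj}(\beta_{ia}F)-(D_{aj}\beta_{ia})F=0.
\]
Thus the first sum in \eqref{vf2} sends $F$ to $\kappa\beta_{i,j-1}F$. Exchanging $i$ and $j$, we see that the second sum sends $F$ to $\kappa\beta_{j,i-1}F=-\kappa\beta_{i-1,j}F$. Therefore
\[
\beta_{i,j-1}F=\beta_{i-1,j}F.
\]
So the products $\beta_{ab}F$ with $a,b\in I$ and $a+b=c-1$ are all equal. Since $\beta_{ab}=-\beta_{ba}$, they are all zero. The same argument applies to the conjugate entries.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prpomega}.}
We argue by induction on $l$, the case $l=0$ being trivial. Let $b$ be a tempered generalized function satisfying \eqref{contra2}.

First let $s=0$. By \eqref{contra2}, the pull-back of $b$ to $G_{2l}\times G_{2l}$ has the form
\[
b(g.J,g'.J)=f(g^tg'),
\]
where $f$ is a tempered generalized function on $G_{2l}$, invariant on both sides under $\Sp_{2l}(\rk)$. Theorem \ref{thmas} shows that $b$ is symmetric.

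Now let $s\geq1$. Let $Y\subset X_l$ consist of the matrices whose lower right $s\times s$ block is zero. By Lemma \ref{lemalt}, the entries of this block, in either variable, kill $b$. If $s>l$, then $Y$ is empty and $b=0$. So assume that $s\leq l$, and put $n:=2l-s$. The group $V_s$ acts on the lower right block by unipotent maps, and $G_n$ acts on it trivially. By Lemma \ref{lemstd}(b), $b=\delta\cdot b_0$ for a tempered generalized function $b_0$ on $Y\times Y$ that satisfies \eqref{contra2}. It suffices to show that $b_0$ is symmetric.

Write the elements of $Y$ as
\[
[\alpha,C]:=\begin{pmatrix}\alpha&C\\-C^t&0\end{pmatrix},\qquad \alpha\in\rk^{n\times n},\ C\in\rk^{n\times s}.
\]
For $g\in G_n$ and for $v\in V_s$ as in \eqref{defv}, we have
\begin{equation}\label{acty}
g.[\alpha,C]=[g\alpha g^t,gC]\qquad\text{and}\qquad v.[\alpha,C]=[\alpha+Cy^t-yC^t,Cu^t].
\end{equation}
Define
\[
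\iota: X_{l-s}\rightarrow Y,\quad\gamma\mapsto[\diag(0_s,\gamma),C_0],\qquad\text{where }C_0:=\begin{pmatrix}w_s\\0\end{pmatrix}.
\]
The matrices $C_0y^t-yC_0^t$ are exactly the alternating $n\times n$ matrices whose lower right block of size $2l-2s$ is zero. Together with \eqref{acty}, this has two consequences.

First, since $C$ has rank $s$ on $Y$, the group $V_s\rtimes G_n$ acts transitively on $Y$. Hence
\[
P: V_s\times G_n\times X_{l-s}\rightarrow Y,\qquad(v,g,\gamma)\mapsto vg.\iota(\gamma)
\]
is a surjective Nash submersion. Conjugation by $G_n$ preserves the character $\psi_s$ of $V_s$. So by \eqref{contra2}, the pull-back of $b_0$ along $P\times P$ has the form
\begin{equation}\label{pull}
b_0\big(P(v,g,\gamma),P(v',g',\gamma')\big)=\psi_s(v)\psi_s(v')\,f(g^tg';\gamma,\gamma'),
\end{equation}
where $f$ is a tempered generalized function on $G_n\times X_{l-s}\times X_{l-s}$.

Second, let $q\in Q_{s,2l-2s}\subset G_n$ have diagonal blocks $u$ and $h$. Then $qC_0=C_0(w_su^tw_s)^t$, and the lower right block of $q\diag(0_s,\gamma)q^t$ is $h.\gamma$. Therefore
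\[
q.\iota(\gamma)=v_\gamma.\iota(h.\gamma)
\]
for an element $v_\gamma\in V_s$ whose lower right block is $w_su^tw_s$ and whose upper right block may be chosen linear in $\gamma$. By \eqref{flip}, $\psi_s(v_\gamma)=\psi_s(u)$. Since
\[
P(v,gq,\gamma)=P(v\,gv_\gamma g^{-1},g,h.\gamma),
\]
the equality \eqref{pull} yields
\begin{equation}\label{equi2}
f(q^tgq';\gamma,\gamma')=\psi_s(u)\psi_s(u')\,f(g;h.\gamma,h'.\gamma')\qquad\text{for all }q,q'\in Q_{s,2l-2s}.
\end{equation}

By \eqref{equi2}, $f$ defines an equivariant continuous trilinear form on $\Ds(G_n)\times\Omega_{l-s}\times\Omega_{l-s}$. By induction, $\Omega_{l-s}$ satisfies the hypothesis of Theorem \ref{thm1}. Part (a) of that theorem, with $(r,m)=(s,2l-2s)$, gives
\[
f(g^t;\gamma',\gamma)=f(g;\gamma,\gamma').
\]
In view of \eqref{pull}, $b_0$ is symmetric. This proves Proposition \ref{prpomega}.

\vspace{3mm}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
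Take $m=2l$ and $\omega=\Omega_l$. By Proposition \ref{prpomega} and Theorem \ref{thm1}(b),
\[
\dim\mathrm B_{Q_{r,2l}}(\pi\times\omega_r,\C)\leq1.
\]
Since $\psi$ is arbitrary, it suffices to embed $\Hom_{H_{r,l}}(\pi,\psi_r^{-1})$ in this space.

View $G_{2l}$ as a subgroup of $Q_{r,2l}$ through $h\mapsto\diag(1_r,h)$, and let $\ell\in\Hom_{H_{r,l}}(\pi,\psi_r^{-1})$. For $e\in\pi$, the formula
\[
\phi_e(h.J):=\ell(h^{-1}.e),\qquad h\in G_{2l},
\]
defines a smooth function on $X_l$. By the normal form of alternating matrices under orthogonal or unitary congruence, every $\beta\in X_l$ equals $h.J$ for some $h$ with $\|h^{\pm1}\|^2=\|\beta^{\pm1}\|$, in the operator norm. As $\pi$ has moderate growth, there are a continuous seminorm $\nu$ on $\pi$ and an integer $d\geq 0$ such that
\[
|\phi_e(\beta)|\leq\nu(e)\,(1+\|\beta\|+\|\beta^{-1}\|)^d .
\]
Hence
\[
\lambda_\ell(e,\xi):=\int_{X_l}\phi_e\,\xi
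\]
is a continuous bilinear form on $\pi\times\Omega_l$. For $q$ as in \eqref{defq}, we have $\phi_{q.e}(h.\beta)=\psi_r(u)^{-1}\phi_e(\beta)$. Therefore $\lambda_\ell\in\mathrm B_{Q_{r,2l}}(\pi\times\omega_r,\C)$. If $\lambda_\ell=0$, then $\phi_e=0$ for all $e$, and so $\ell(e)=\phi_e(J)=0$. Thus $\ell\mapsto\lambda_\ell$ is the required embedding, and Theorem \ref{thm2} is proved.

\vspace{3mm}

\noindent\textbf{Proof of Proposition \ref{prp1}.}
The tempered generalized function $f(h^tgh')$ on $G_{r+2l}\times G_{2l}\times G_{2l}$ is invariant under right translations of $h$ and $h'$ by $\Sp_{2l}(\rk)$. So it is the pull-back of a tempered generalized function $F$ on $G_{r+2l}\times X_l\times X_l$:
\[
F(g;h.J,h'.J)=f(h^tgh').
\]
The equivariance of $f$ shows that $F$ defines an equivariant continuous trilinear form on $\Ds(G_{r+2l})\times\Omega_l\times\Omega_l$. By Proposition \ref{prpomega} and Theorem \ref{thm1}(a), this form is symmetric. That is, $f((h^tgh')^t)=f(h^tgh')$, which proves the proposition.

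\begin{thebibliography}{GOSS}

\bibitem[AG1]{AG1} A. Aizenbud and D. Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. IMRN (2008), Art. ID rnm155.

\bibitem[AG2]{AG2} A. Aizenbud and D. Gourevitch, \emph{Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet--Rallis's theorem}, Duke Math. J. \textbf{149} (2009), 509--567.

\bibitem[AG3]{AG3} A. Aizenbud and D. Gourevitch, \emph{Smooth transfer of Kloosterman integrals (the Archimedean case)}, Amer. J. Math. \textbf{135} (2013), 143--182.

\bibitem[AGS]{AGS} A. Aizenbud, D. Gourevitch and E. Sayag, \emph{$(\GL_{n+1}(F),\GL_n(F))$ is a Gelfand pair for any local field $F$}, Compos. Math. \textbf{144} (2008), 1504--1524.

\bibitem[AOS]{AOS} A. Aizenbud, O. Offen and E. Sayag, \emph{Disjoint pairs for $\GL_n(\R)$ and $\GL_n(\C)$}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 9--11.

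\bibitem[AS]{AS} A. Aizenbud and E. Sayag, \emph{Invariant distributions on non-distinguished nilpotent orbits with application to the Gelfand property of $(\GL_{2n}(\R),\Sp_{2n}(\R))$}, J. Lie Theory \textbf{22} (2012), 137--153.

\bibitem[CSW]{CSW} F. Chen, B. Sun and Y. Weng, \emph{Vector-valued Gelfand-Kazhdan criterion}, arXiv:2601.23199.

\bibitem[Ge]{Ge} Y. Ge, \emph{Multiplicity one and van Dijk's conjecture for connected complex symmetric spaces}, arXiv:2610.14540.

\bibitem[GK]{GK} I. M. Gelfand and D. A. Kazhdan, \emph{Representations of the group $\GL(n,K)$ where $K$ is a local field}, in: Lie groups and their representations (Budapest, 1971), Halsted, New York, 1975, 95--118.

\bibitem[GOSS]{GOSS} D. Gourevitch, O. Offen, S. Sahi and E. Sayag, \emph{Existence of Klyachko models for $\GL(n,\R)$ and $\GL(n,\C)$}, J. Funct. Anal. \textbf{262} (2012), 3585--3601.

\bibitem[HR]{HR} M. J. Heumos and S. Rallis, \emph{Symplectic-Whittaker models for $\GL_n$}, Pacific J. Math. \textbf{146} (1990), 247--279.

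\bibitem[Ho]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, second edition, Springer, Berlin, 1990.

\bibitem[IS]{IS} N. F. J. Inglis and J. Saxl, \emph{An explicit model for the complex representations of the finite general linear groups}, Arch. Math. (Basel) \textbf{57} (1991), 424--431.

\bibitem[Ja]{Ja} H. Jacquet, \emph{Smooth transfer of Kloosterman integrals}, Duke Math. J. \textbf{120} (2003), 121--152.

\bibitem[Kl]{Kl} A. A. Klyachko, \emph{Models for complex representations of the groups $\GL(n,q)$}, Mat. Sb. (N.S.) \textbf{120(162)} (1983), 371--386.

\bibitem[LX]{LX} Y. Li and J. Xiao, \emph{Uniqueness of twisted linear periods over Archimedean division algebras}, arXiv:2610.19875.

\bibitem[OS1]{OS1} O. Offen and E. Sayag, \emph{Uniqueness and disjointness of Klyachko models}, J. Funct. Anal. \textbf{254} (2008), 2846--2865.

\bibitem[OS2]{OS2} O. Offen and E. Sayag, \emph{Global mixed periods and local Klyachko models for the general linear group}, Int. Math. Res. Not. IMRN (2008), Art. ID rnm136.

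\bibitem[Sa]{Sa} E. Sayag, \emph{$(\GL_{2n}(\C),\Sp_{2n}(\C))$ is a Gelfand pair}, arXiv:0805.2625.

\bibitem[Sh]{Sh} J. A. Shalika, \emph{The multiplicity one theorem for $\GL_n$}, Ann. of Math. (2) \textbf{100} (1974), 171--193.

\bibitem[SZ]{SZ} B. Sun and C.-B. Zhu, \emph{A general form of Gelfand--Kazhdan criterion}, Manuscripta Math. \textbf{136} (2011), 185--197.

\end{thebibliography}

\end{document}
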